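\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

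\title[Newton Polygons and Hypergeometric Functions]{Newton Polygons of Local Systems and Hypergeometric Functions over Finite Fields.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every characteristic, the pairs of polygons that occur as the generic and a special Newton polygon of an irreducible $\ell$-adic local system over a finite field. The inequalities of Grothendieck and of Drinfeld--Kedlaya are the only restrictions. Every admissible pair is realized by a hypergeometric function over a finite field, and appears in the zeta function of a monomial deformation of a Fermat hypersurface. For arbitrary hypergeometric parameters, we also compute the smallest and the largest generic slope, and prove a congruence with truncated classical hypergeometric series.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction.}

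The Frobenius eigenvalues of a Fermat hypersurface over a finite field are Jacobi sums, and Stickelberger's theorem gives their $p$-adic valuations. When the hypersurface is deformed by a monomial, two kinds of hypergeometric functions enter. Miyatani \cite{Mi}, extending work on the Dwork family \cite{Dw}, \cite{Ka2}, factors the zeta functions of a class of such deformations by hypergeometric functions over finite fields. He also detects the unit root by a truncated classical hypergeometric series.

The unit root is one eigenvalue of one factor. The normalized valuations of all the eigenvalues, called slopes, are much less well understood. Adolphson and Sperber \cite{AS} bound the Newton polygon from below. Their bound is attained by Kloosterman sums \cite{Sp}, and by confluent hypergeometric sums whose characters have order dividing $p-1$ \cite{QX}. One would like to know which slopes hypergeometric functions can have, and the same question makes sense for any irreducible $\ell$-adic local system.

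Two general restrictions are known. Let $\nu_1\leq\dots\leq\nu_n$ be the generic slopes of an irreducible local system, and let $\nu'_1\leq\dots\leq\nu'_n$ be its slopes at a closed point. Then
\begin{equation}\label{eq:intro}
 \nu_1+\dots+\nu_j\leq\nu'_1+\dots+\nu'_j,\qquad \nu_{j+1}-\nu_j\leq 1\qquad(1\leq j<n),
\end{equation}
and the two total sums agree. The first inequality is a form of Grothendieck's specialization theorem. The second is the theorem of Drinfeld and Kedlaya \cite{DK}, which refines V.~Lafforgue's estimate for the valuations of Hecke eigenvalues \cite{VL}. For abelian varieties, whose slopes lie in $[0,1]$, the converse of the specialization theorem is due to Oort \cite{Oo}. His proof deforms $p$-divisible groups, and no such deformation theory is available for $\ell$-adic local systems.

\vspace{10pt}

In this article, we prove that (\ref{eq:intro}) is the complete list of restrictions (Theorem \ref{thm:main}). \emph{For every prime $p$, every pair of non-decreasing rational vectors with sum zero that satisfies \textup{(\ref{eq:intro})} comes from a local system on a smooth projective curve over a finite field of characteristic $p$, whose monodromy group contains $\SL_n$.} In particular, every rational polygon allowed by V.~Lafforgue's estimate occurs for an everywhere unramified cusp form. The curve is a Fermat curve, and the local system is hypergeometric. Up to a shift of the slopes, the pair also occurs in a factor of the zeta function of the pencil
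\[
 T_0^N+T_1^N+\dots+T_N^N=\lambda T_1\cdots T_N
\]
for a suitable $N$, with $\nu'$ at the Fermat member (Corollary \ref{cor:zeta}).

The proof views the $2n$ hypergeometric parameters as points of the circle $\bR/\bZ$. Frobenius multiplies them by $p$, which acts on their order as a riffle shuffle. This model of shuffling is well known in probability theory \cite{BD}. Each cyclic order has Hodge numbers, given by the zigzag rule \cite{Fe}, \cite{RRV}, and the slopes at $0$ and $\infty$ are averages of these numbers over time. We construct a periodic sequence of shuffles for which the polygon at $0$ equals the Adolphson--Sperber bound. The generic polygon lies between the two and is thereby determined. Enough freedom remains to prescribe both it and the polygon at $\infty$.

\vspace{10pt}

We also study the opposite problem, in which the parameters are given. We compute the smallest and the largest generic slope from a finite graph, for all parameters and all $p$. We describe the eigenvalues of smallest slope, to first order, by a matrix of truncated classical hypergeometric series (Theorem \ref{thm:first}). This is the analogue, for arbitrary parameters, of the criterion for a unit root. Its models are the results of Moreno, Shum, Castro and Kumar \cite{MSCK} and of Blache \cite{Bl1}, \cite{Bl2} on additive exponential sums.

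This determines the generic polygon in rank at most three. We do not obtain a formula for the intermediate slopes in higher rank. Proposition \ref{prop:harmonic} shows what such a formula would have to take into account: already in rank four, the generic polygon depends on a cross-ratio modulo $p$ of the digits of the parameters.

\vspace{10pt}

The article has three sections. Section 1 recalls hypergeometric sheaves and proves two bounds for their generic slopes. Section 2 treats the smallest slope and is not used afterwards. Section 3 contains the main theorem. It is stated and reduced to three lemmas in Subsection 3.2, and the remaining subsections prove the lemmas and the corollary on zeta functions.

\subsection*{Notation.}
We fix distinct primes $p$ and $\ell$, an integer $n\geq2$, an embedding $\overline{\bQ}\subset\overline{\bQ}_\ell$, and a valuation $v$ of $\overline{\bQ}$ with $v(p)=1$. Integrality and congruences refer to the valuation ring of $v$ and its maximal ideal. We write $y\sim y'$ if $y/y'\equiv1$. The residue field is $\overline{\bF}_p$, and $\omega$ is the Teichm\"uller character of $\overline{\bF}_p^\times$. We fix a non-trivial additive character $\theta$ of $\bF_p$ and put $\pi=\theta(1)-1$, so that $v(\pi)=1/(p-1)$.

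The letter $q=p^f$ denotes a power of $p$, and $Q=p^m$ a power of $q$. We put $R_Q=\frac1{Q-1}\bZ/\bZ$ and $R=\bigcup_QR_Q$. The fractional part of $x$ is $\{x\}$.

For non-decreasing vectors $\nu,\nu'\in\bR^n$, we write $\nu\preceq\nu'$ if $\nu_1+\dots+\nu_j\leq\nu'_1+\dots+\nu'_j$ for all $j$, with equality for $j=n$. For a number $c$, the vector $\nu+c$ has entries $\nu_j+c$.

\section{Preliminaries on Hypergeometric Sheaves.}

\subsection{Definitions.}

For $x\in R_Q$, let $\chi_x=\omega^{-(Q-1)x}$, a character of $\bF_Q^\times$, and let $\cL_x$ be its Kummer sheaf on $\Gm$. Put
\[
 g_Q(x)=-\sum_{y\in\bF_Q^\times}\chi_x(y)\,\theta(\Tr y).
\]
The theorems of Davenport--Hasse and of Stickelberger \cite[Chapter 11]{BEW} say that
\begin{equation}\label{eq:stick}
 g_{Q^r}(x)=g_Q(x)^r,\qquad g_Q(x)\sim\prod_{i=0}^{m-1}\frac{\pi^{d_i}}{d_i!},\quad\text{where } d_i=\lfloor p\{p^ix\}\rfloor.
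\end{equation}
In particular, $v(g_Q(x))=\sum_{i=0}^{m-1}\{p^ix\}$.

\begin{definition}
\emph{Parameters} are elements $a_1,\dots,a_n,b_1,\dots,b_n$ of $R_q$ such that $a_j\neq b_k$ for all $j,k$. For $t\in\bF_Q^\times$ and $x\in R_Q$, we put
\[
 w_Q(x,t)=\chi_{-x}\big((-1)^nt\big)\prod_{j=1}^ng_Q(x-a_j)\,g_Q(b_j-x).
\]
The \emph{hypergeometric function over $\bF_Q$} with these parameters is
\[
 F_Q(t)=\frac1{1-Q}\sum_{x\in R_Q}w_Q(x,t).
\]
We also put $\gamma=\sum_ja_j-\sum_jb_j$.
\end{definition}

This is the function of \cite{Mi} without its normalizing Gauss sums. By the orthogonality of characters,
\begin{equation}\label{eq:sum}
 -F_Q(t)=\sum\theta\Big(\Tr\sum_j(y_j+y'_j)\Big)\prod_j\chi_{-a_j}(y_j)\chi_{b_j}(y'_j),
\end{equation}
where the outer sum is over $y_j,y'_j\in\bF_Q^\times$ with $\prod y_j=(-1)^nt\prod y'_j$.

Katz \cite[8.2 and Theorem 8.4.2]{Ka1} constructs a $\overline{\bQ}_\ell$-sheaf $\cH$ on $\Gm$ over $\bF_q$ whose trace function is $F_Q$. (His normalization differs by a constant twist of order at most two.) It has the following properties.
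\begin{itemize}
\item On $U=\Gm\setminus\{1\}$, it is lisse of rank $n$, geometrically irreducible, and pure of weight $2n-1$. It is tame at $0$, $1$ and $\infty$.
\item The characters of its local monodromy are the $\chi_{-a_j}$ at $0$ and the $\chi_{-b_j}$ at $\infty$. The local monodromy at $1$ is a pseudo-reflection whose determinant has the same order as $\gamma$.
\item For $x\in R_Q$, the geometric cohomology $H^i_c(\Gm,\cH\otimes\cL_x)$ vanishes for $i\neq1$ and is a line for $i=1$. Frobenius acts on this line by $w_Q(x,1)$.
\end{itemize}
The last property is the K\"unneth formula for the convolution that defines $\cH$.

\subsection{Slopes.}

Let $\cE$ be a lisse $\overline{\bQ}_\ell$-sheaf of rank $n$ on a smooth irreducible variety over a finite field of characteristic $p$. Assume that its Frobenius eigenvalues are algebraic. This holds if $\cE$ is irreducible with determinant of finite order \cite{LL}. At a point $t$ with values in $\bF_{p^m}$, the \emph{slopes} of $\cE$ are the valuations of the eigenvalues divided by $m$. We list them in a non-decreasing vector $\nu(t)$.

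\begin{theorem}[{\cite[Theorem 1.3.3]{DK}}]\label{thm:DK}
There is a vector $\nu(\eta)$ such that $\nu(\eta)\preceq\nu(t)$ for all closed points $t$, with equality for some $t$. On a curve, equality holds for all but finitely many $t$. If $\cE$ is indecomposable, then $\nu_{j+1}(\eta)-\nu_j(\eta)\leq1$ for all $j$.
\end{theorem}

The entries of $\nu(\eta)$ are the \emph{generic slopes}. Neither these nor the slopes at closed points change under pull-back by a finite cover of curves.

To describe the slopes of $\cH$, we use the \emph{zigzag functions} on $\bR/\bZ$,
\[
 Z_i(x)=\sum_{j=1}^n\big(\{x-p^ia_j\}+\{p^ib_j-x\}\big)\qquad(i\in\bZ/f\bZ).
\]
They are step functions. As $x$ increases, $Z_i$ drops by one at each $p^ia_j$ and rises by one at each $p^ib_j$. At a jump, it takes the lower of the two adjacent values. For $x\in R_Q$, put
\[
 z(x)=\frac1m\sum_{i=0}^{m-1}Z_i(p^ix).
\]
This does not depend on $Q$, and (\ref{eq:stick}) gives $v(w_Q(x,t))=m\,z(x)$.

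\begin{definition}
For each value $a$ that occurs exactly $k\geq1$ times among the $a_j$, take the $k$ numbers $Z_i(p^ia),Z_i(p^ia)+1,\dots,Z_i(p^ia)+k-1$. Let $h^{(i)}$ be the non-decreasing vector formed by all these $n$ numbers. The \emph{Hodge vector} of $\cH$ is $h=\frac1f\sum_{i=0}^{f-1}h^{(i)}$.
\end{definition}

\begin{proposition}\label{prop:hodge}
We have $h\preceq\nu(t)$ for every closed point $t$ of $U$.
\end{proposition}

\begin{proof}
We use the following theorem of Adolphson and Sperber \cite[Theorem 3.17, Corollary 3.18]{AS}; see also \cite[\S4.1]{QX}. Let $\varphi$ be a non-degenerate Laurent polynomial on a split torus of dimension $D$ over $\bF_Q$, with character lattice $L$. Assume that its Newton polyhedron $\Delta$, the convex hull of $0$ and the exponents, has dimension $D$. For $u$ in the cone spanned by $\Delta$, let $|u|$ be the least $c\geq0$ with $u\in c\Delta$. Let $\delta\in\frac1{Q-1}L$. Then
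\begin{equation}\label{eq:poincare}
 (1-X)^D\sum_{u\in\bR_{\geq0}\Delta\,\cap\,(p^i\delta+L)}X^{|u|}
\end{equation}
is a finite sum of powers of $X$. Arrange their exponents in a non-decreasing vector, and average these vectors over $0\leq i<m$. The result is $\preceq$ the vector of slopes of the exponential sum of $\varphi$ twisted by $\chi_\delta$.

After rescaling $y_1$, the sum (\ref{eq:sum}) is of this kind up to a root of unity. Here
\[
 D=2n-1,\qquad L=\bZ^{2n}/\bZ(1,\dots,1,-1,\dots,-1),\qquad \delta=(-a_1,\dots,-a_n,b_1,\dots,b_n).
\]
The exponents of $\varphi$ are the images of the standard basis vectors, and $|u|$ is the sum of the coordinates of $u$. Any $2n-1$ of the exponents form a basis of $L$. Hence $\varphi$ can be degenerate only on the face containing all of them. A critical point of $\varphi$ satisfies $y_j=-y'_k$ for all $j,k$, which forces $t=1$. So $\varphi$ is non-degenerate.

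A point of the cone has a unique representative in $\bR_{\geq0}^{2n}$ with a zero among its first $n$ coordinates. If the point lies in $p^i\delta+L$, this representative is congruent modulo $\bZ^{2n}$ to $\big((x-p^ia_j)_j,(p^ib_j-x)_j\big)$, where $x=p^ia$ for a unique value $a$ among the $a_j$. Its coordinates are therefore the corresponding fractional parts plus non-negative integers. The only condition is that at least one of the $k$ integers belonging to $a$ is zero. These points contribute $X^{Z_i(p^ia)}(1-X^k)/(1-X)$ to (\ref{eq:poincare}). Thus the exponents form $h^{(i)}$.
\end{proof}

\begin{proposition}\label{prop:cusp}
If the $a_j$ are distinct, then the pull-back of $\cH$ by $t=u^{q-1}$ extends to a lisse sheaf at $u=0$, and its slopes there are $z(a_1),\dots,z(a_n)$ in some order. If the $b_j$ are distinct, the same holds at $u=\infty$, with slopes $z(b_1),\dots,z(b_n)$.
\end{proposition}

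\begin{proof}
Put $\cE_j=\cH\otimes\cL_{a_j}$. The invariants of the inertia group $I_0$ in $\cE_j$ form a line. There is an exact sequence
\[
 H^0(\Gm,\cE_j)\longrightarrow\cE_j^{I_0}\oplus\cE_j^{I_\infty}\longrightarrow H^1_c(\Gm,\cE_j).
\]
Its first term vanishes, because $\cE_j$ has no punctual sections and is geometrically irreducible of rank at least two on $U$. Hence $\cE_j^{I_0}\cong H^1_c(\Gm,\cE_j)$, and this line has slope $z(a_j)$. All the $\cL_{a_j}$ become trivial on the $u$-line. So the pull-back of $\cH$ is unramified at $u=0$, and its stalk there is the direct sum of these $n$ lines. The proof at $\infty$ is the same.
\end{proof}

\begin{corollary}\label{cor:pin}
Assume that the $a_j$ are distinct and that $Z_i(p^ia_1)\leq\dots\leq Z_i(p^ia_n)$ for every $i$. Then the generic slopes of $\cH$ are $z(a_1),\dots,z(a_n)$.
\end{corollary}

\begin{proof}
The assumption gives $h=(z(a_1),\dots,z(a_n))$. We have $h\preceq\nu(\eta)$ by Proposition \ref{prop:hodge}. By Proposition \ref{prop:cusp}, $h$ is also the vector of slopes at $u=0$, so $\nu(\eta)\preceq h$ by Theorem \ref{thm:DK}.
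\end{proof}

\section{The Smallest Slope and Classical Hypergeometric Series.}

\subsection{A graph attached to the parameters.}

Translating all the parameters by an element of $R_q$ multiplies the Frobenius eigenvalues by roots of unity. In this section we therefore assume that $a_1=0$.

Let $\Sigma_i\subset\bR$ be the set of numbers congruent modulo $\bZ$ to some $p^ia_j$ or $p^ib_j$. We have $p\Sigma_i\subset\Sigma_{i+1}$. Let $V_i$ be the set of connected components of $(0,1)\setminus\Sigma_i$. It has at most $2n$ elements. The function $Z_i$ is constant on each $I\in V_i$, and we call its value the \emph{level} of $I$.

For $J\in V_{i+1}$ and $d\in\{0,\dots,p-1\}$, the interval $(d+J)/p$ does not meet $\Sigma_i$, so it lies in a unique $I\in V_i$. We regard the triple $(I,d,J)$ as an edge from $I$ to $J$. This defines a directed graph whose vertex set is the disjoint union of the $V_i$ for $i\in\bZ/f\bZ$.

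\begin{definition}
Let $s(a;b)$ be the minimum, over all cycles of this graph, of the mean level of the vertices of the cycle.
\end{definition}

For an edge $(I,d,J)$, the integers
\[
 \alpha_j=\lfloor p\{x-p^ia_j\}\rfloor,\qquad\beta_j=\lfloor p\{p^ib_j-x\}\rfloor
\]
do not depend on $x\in(d+J)/p$, because $px\notin\Sigma_{i+1}$. Put
\[
 c(I,d,J)=\prod_{j=1}^n\frac{\pi^{\alpha_j+\beta_j}}{\alpha_j!\,\beta_j!},\qquad
 A_i(X)=\Big(\sum_dc(I,d,J)X^d\Big)_{I\in V_i,\ J\in V_{i+1}},
\]
where the sum is over the edges from $I$ to $J$. The identity $\lfloor p\{y\}\rfloor=p\{y\}-\{py\}$ gives
\begin{equation}\label{eq:edge}
 v\big(c(I,d,J)\big)=\frac{pZ_i(I)-Z_{i+1}(J)}{p-1}.
\end{equation}
Hence the valuations along a closed path add up to the sum of the levels of its vertices.

For fixed $I$ and $J$, increasing $d$ by one increases each $\alpha_j$ by one and decreases each $\beta_j$ by one. So each non-zero entry of $A_i(X)$ is a monomial times a truncation of the classical hypergeometric series
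\[
 \sum_{k\geq0}\frac{(-\beta_1)_k\cdots(-\beta_n)_k}{(\alpha_1+1)_k\cdots(\alpha_n+1)_k}\big((-1)^nX\big)^k,
\]
where $\alpha_j$ and $\beta_j$ belong to the smallest $d$.

\subsection{The congruence.}

For $t\in\bF_Q\setminus\{0,1\}$, put $\tau=\omega((-1)^nt)$ and
\[
 P_t(T)=\det(1-T\Frob_Q\mid\cH_t),\qquad
 A(t)=A_0\big(\tau^{p^{m-1}}\big)A_1\big(\tau^{p^{m-2}}\big)\cdots A_{m-1}(\tau).
\]

\begin{theorem}\label{thm:first}
The smallest generic slope of $\cH$ is $s=s(a;b)$. If $v(\varpi)=ms$, then
\[
 P_t(T/\varpi)\equiv\det\big(1-TA(t)/\varpi\big),
\]
and both sides have integral coefficients. In particular, the multiplicity of the slope $s$ at $t$ is the degree of the reduction of the right-hand side.
\end{theorem}

\begin{proof}
We compare two Euler products. For $x\in R$, let $r(x)$ be the size of its orbit under multiplication by $Q$. Since $P_t(T)=\exp(-\sum_rF_{Q^r}(t)T^r/r)$, the first formula of (\ref{eq:stick}) gives
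\begin{equation}\label{eq:euler1}
 \frac{P_t(T)}{P_t(QT)}=\prod_x\big(1-w_{Q^{r(x)}}(x,t)\,T^{r(x)}\big),
\end{equation}
where $x$ runs through representatives of the orbits.

Let $C$ be a closed path of length $mr$ that starts in $V_0$ and has digits $d_0,\dots,d_{mr-1}$. Put $k=\sum d_ip^{mr-1-i}$, and let $w(C)$ be $\tau^k$ times the product of the $c(I,d,J)$ along $C$. As $\tau^Q=\tau$, the trace of $A(t)^r$ is the sum of these $w(C)$. Therefore
\begin{equation}\label{eq:euler2}
 \det(1-TA(t))=\prod_C\big(1-w(C)\,T^{r}\big).
\end{equation}
Here $C$ runs through the paths as above that are not repetitions of shorter ones, modulo rotation by multiples of $m$.

Take $x\in R_{Q^r}$ and a sign. For small $\varepsilon>0$, the intervals containing the numbers $\{p^i(x\pm\varepsilon)\}$, $0\leq i\leq mr$, and the leading digits of these numbers form a closed path $C(x,\pm)$. Every closed path $C$ arises in this way, from a unique $x$. Indeed, the contraction $y\mapsto(k+y)/Q^r$ maps the initial interval of $C$ into itself. Its fixed point $x=k/(Q^r-1)$ thus lies in the closure of that interval, and the points of the interval close to $x$ follow $C$.

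Suppose that $x$ is not a parameter. Then $p^ix\notin\Sigma_i$ for all $i$, because multiplication by $p$ is injective on $R$. So the two signs give the same path $C$, and $w(C)\sim w_{Q^r}(x,t)$ by (\ref{eq:stick}). If $x=a_j$, then $w(C(x,+))\sim w_{Q^r}(x,t)$ for the same reason, while $C(x,-)$ has mean level at least $z(x)+1$. If $x=b_j$, the same holds with the signs exchanged.

It follows that $s=\min_{x\in R}z(x)$. Now replace $T$ by $T/\varpi$. All the factors of (\ref{eq:euler1}) and (\ref{eq:euler2}) become integral. Corresponding factors are congruent, and the remaining factors of (\ref{eq:euler2}) are congruent to $1$. Let $E(T)$ be the series so obtained from (\ref{eq:euler1}). Then $P_t(T/\varpi)=\prod_{i\geq0}E(Q^iT)$ is integral and congruent to $E(T)$. This proves the congruence, and also $\nu_1(\eta)\geq s$.

For the opposite inequality, choose $Q$ and $x\in R_Q$ with $z(x)=s$. The $L$-function of $\cH\otimes\cL_x$ on $U$ over $\bF_Q$ is the polynomial
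\[
 \big(1-w_Q(x,1)T\big)\det(1-T\Frob_Q\mid\cH_1).
\]
All slopes on $U$ are at least $\nu_1(\eta)$. By its Euler product, this polynomial therefore becomes integral when $T$ is divided by a number of valuation $m\nu_1(\eta)$. Hence $ms=v(w_Q(x,1))\geq m\nu_1(\eta)$.
\end{proof}

\begin{corollary}\label{cor:extreme}
\textup{(i)} The largest generic slope of $\cH$ is $2n-1-s(-a;-b)$. The sum of all slopes is $h_1+\dots+h_n$. This determines $\nu(\eta)$ if $n\leq3$.

\textup{(ii)} Assume that $n=2$, or that the parameters have a common denominator less than $p$. Then $\nu_1(\eta)=h_1$ and $\nu_n(\eta)=h_n$.
\end{corollary}

\begin{proof}
(i) The complex conjugate of $g_Q(x)$ is $\chi_x(-1)g_Q(-x)$. So the conjugate of $F_Q$ is $\chi_\gamma(-1)$ times the function with parameters $(-a;-b)$. By purity, negating the parameters replaces each slope $\nu_j$ by $2n-1-\nu_j$. The sum is given by Proposition \ref{prop:hodge}.

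(ii) If $a$ has multiplicity $k$, then negating the parameters replaces $Z_i(p^ia)$ by $2n-k-Z_i(p^ia)$. So it replaces $h_1$ by $2n-1-h_n$, and it suffices to prove $s=h_1$. As $h^{(i)}_1=\min Z_i$, it is enough to find an edge from each interval $I\in V_i$ of lowest level to an interval of lowest level in $V_{i+1}$.

If there is a common denominator less than $p$, then $pI$ has length greater than one and has its ends in $\Sigma_{i+1}$. So it contains a translate of every $J\in V_{i+1}$. In any case, $I$ begins with a drop of $Z_i$ and ends with a rise. The same is true of $pI$ and $Z_{i+1}$, so $pI$ contains a translate of an interval $J$ on which $Z_{i+1}$ has a local minimum. For $n=2$, every local minimum is a global one.
\end{proof}

For $n=2$, compare the results of Bouw \cite{Bo} and Blache \cite{Bl3} on cyclic covers of the line.

\subsection{An example in rank four.}

Let $p\geq5$ and $q=p^2$. For digits $d,d'$, write $[d,d']=(dp+d')/(p^2-1)$, so that $p[d,d']=d+[d',d]$. Given integers $0<r_1<r_2<r_3<p$, take
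\[
 a=\big(0,[r_1,1],[r_3,3],[r_3,3]\big),\qquad b=\big([0,4],[r_1,4],[r_2,2],[r_2,2]\big).
\]
For each $i$, the order of the points $p^ia_j$ and $p^ib_j$ does not depend on $r_1,r_2,r_3$. Neither does the Hodge vector, up to a shift.

\begin{proposition}\label{prop:harmonic}
The smallest generic slope of this sheaf is $h_1$. Its multiplicity is one if
\[
 2r_2r_3\equiv r_1(r_2+r_3)\pmod p,
\]
that is, if the cross-ratio of $0,r_1;r_2,r_3$ in $\bF_p$ is $-1$. Otherwise its multiplicity is two.
\end{proposition}

\begin{proof}
The intervals of lowest level are
\begin{align*}
 I_1&=(0,[0,4]),& I_2&=([r_1,1],[r_1,4])&&\text{in }V_0,\\
 J_1&=([1,r_1],[2,r_2]),& J_2&=([3,r_3],[4,0])&&\text{in }V_1.
\end{align*}
The edges among them are $(I_1,0,J_k)$ and $(I_2,r_1,J_k)$ for $k=1,2$, together with
\[
 (J_1,1,I_2),\quad(J_1,2,I_1),\quad(J_1,2,I_2),\quad(J_2,4,I_1).
\]
So $s=h_1$, and the cycles of mean level $s$ are those on these four vertices. By (\ref{eq:euler2}), we may replace $A_0$ and $A_1$ in Theorem \ref{thm:first} by their $2\times2$ submatrices on these vertices. By (\ref{eq:edge}), the non-zero coefficients in each submatrix have the same valuation. Divide by the corresponding power of $\pi$, and let $B_0$ and $B_1$ be the reductions. The generic multiplicity is two if $\det B_0$ and $\det B_1$ are non-zero polynomials, and it is one otherwise.

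Exactly one entry of $B_1$ is zero, so $\det B_1\neq0$. For $(I,d)=(I_1,0)$ or $(I_2,r_1)$, pass from $J_1$ to $J_2$. Then $\beta_3=\beta_4$ changes from $r_2-d$ to $r_2-d-1$, and $\alpha_3=\alpha_4$ changes from $p+d-r_3-1$ to $p+d-r_3$. The other $\alpha_j$ and $\beta_j$ do not change. Thus
\[
 \frac{c(I,d,J_2)}{c(I,d,J_1)}\equiv\Big(\frac{r_2-d}{r_3-d}\Big)^2.
\]
Hence $\det B_0=0$ if and only if $r_2/r_3\equiv\pm(r_2-r_1)/(r_3-r_1)$. The plus sign is impossible, and the minus sign gives the stated congruence.
\end{proof}

For $p=5$, the two cases occur for $(r_1,r_2,r_3)=(1,2,4)$ and $(1,2,3)$ respectively.

\section{Realization of Newton Polygons.}

\subsection{Words and necklaces.}

Consider $2n$ letters $\sa_1,\dots,\sa_n,\sbb_1,\dots,\sbb_n$. A \emph{word} is a linear order on these letters, and a \emph{necklace} is a word up to rotation. We read a necklace as a closed path that takes one step down at each $\sa_j$ and one step up at each $\sbb_j$. The \emph{height} of a letter is the level of the lower end of its step. We fix the additive constant by requiring that the heights of the $\sa_j$ have sum zero.

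A \emph{move} removes a block of consecutive letters from a necklace and inserts it at another place, keeping the order within the block. The inverse of a move is a move. A set of necklaces is \emph{connected} if any two of its members are joined by moves that stay in the set.

Suppose that the $2n$ parameters are distinct. For each $i$, the cyclic order of the points $p^ia_j$ and $p^ib_j$ on $\bR/\bZ$ is a necklace $K_i$. The numbers $Z_i(p^ia_j)$ and $Z_i(p^ib_j)$ are the heights of $\sa_j$ and $\sbb_j$ in $K_i$, plus a constant that depends only on $i$.

\subsection{The main theorem and its reduction to three lemmas.}

\begin{theorem}\label{thm:main}
Let $p$ be any prime, and let $\nu,\nu'\in\bQ^n$ be non-decreasing vectors with sum zero. The following conditions are equivalent.

\textup{(i)} On some smooth irreducible variety over a finite field of characteristic $p$, there is an irreducible lisse $\overline{\bQ}_\ell$-sheaf with determinant of finite order, whose generic slopes are $\nu$ and whose slopes at some closed point are $\nu'$.

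\textup{(ii)} We have $\nu\preceq\nu'$, and $\nu_{j+1}-\nu_j\leq1$ for $1\leq j<n$.

\textup{(iii)} For some power $q$ of $p$, there is a sheaf as in \textup{(i)} on the projective Fermat curve of degree $q-1$ over $\bF_q$, whose geometric monodromy group contains $\SL_n$.
\end{theorem}

\begin{corollary}\label{cor:zeta}
Assume \textup{(ii)}. There are an integer $N$ prime to $p$, a finite field $k$ of characteristic $p$ and a rational number $c$ with the following property. For $\lambda\in\overline k$ with $\lambda^N\neq N^N$, let $X_\lambda\subset\bP^N$ be the smooth hypersurface
\[
 T_0^N+T_1^N+\dots+T_N^N=\lambda T_1\cdots T_N
\]
over $k(\lambda)$. The characteristic polynomial of Frobenius on $H^{N-1}(X_\lambda)$ has a factor of degree $n$ over $\overline{\bQ}$, whose slopes are $\nu+c$ for all but finitely many $\lambda$ and $\nu'+c$ for $\lambda=0$. These factors come from one geometrically irreducible lisse sheaf.
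\end{corollary}

\begin{remark}
(i) Take $\nu_j=j-(n+1)/2$. The theorem shows that every non-decreasing rational vector $\nu'$ with sum zero and $\nu'_1+\dots+\nu'_j\geq-j(n-j)/2$ for all $j$ occurs at a closed point. These inequalities are V.~Lafforgue's estimate \cite[Corollaire 2.2]{VL}. By \cite{LL}, the sheaves in (iii) correspond to everywhere unramified cuspidal representations of $\GL_n$.

(ii) The field $\bF_q$ and the curve depend on $\nu$ and $\nu'$. We prescribe the slopes for the fixed valuation $v$, and make no claim about its conjugates.
\end{remark}

Both the theorem and the corollary come from the following statement.

\begin{proposition}\label{prop:real}
Assume condition \textup{(ii)} of Theorem \ref{thm:main}. There are a power $q$ of $p$, a rational number $c$ and $2n$ distinct parameters in $R_q$ with the following properties. The generic slopes of $\cH$ are $\nu+c$, and $z(b_j)=\nu'_j+c$ for all $j$. The order of $\gamma$ is greater than two, and the geometric monodromy group of $\cH$ contains $\SL_n$.
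\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (iii) implies (i), and (i) implies (ii) by Theorem \ref{thm:DK}. Assume (ii), take $\cH$ from Proposition \ref{prop:real}, and put $N=q-1$. The local monodromies at $0$ and $\infty$ are semisimple because the parameters are distinct. The one at $1$ is semisimple because $\gamma\neq0$. So all three have order dividing $N$.

The Fermat curve $u^N+u'^N=1$ maps to the line by $t=u^N$, with ramification index $N$ over $0$, $1$ and $\infty$. Hence the pull-back of $\cH|_U$ extends to a lisse sheaf on the projective curve. Its geometric monodromy group has finite index in that of $\cH$, so it contains $\SL_n$. Its generic slopes are $\nu+c$. By Proposition \ref{prop:cusp}, its slopes at the points over $t=\infty$ are $\nu'+c$. A constant twist makes the determinant of finite order \cite[1.3.4]{De}. The twist shifts all slopes by the same number and makes their sum zero, so it removes $c$.
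\end{proof}

We deduce Proposition \ref{prop:real} from three lemmas. A \emph{weighting} of a finite set is a probability distribution on it whose values are all positive and rational.

\begin{lemma}\label{lem:necklaces}
Assume condition \textup{(ii)} of Theorem \ref{thm:main}. There are a connected set $\cS$ of necklaces and a weighting $\mu$ of $\cS$ with the following properties. In every member of $\cS$, the heights of $\sa_1,\dots,\sa_n$ are non-decreasing. The mean heights of $\sa_j$ and $\sbb_j$ with respect to $\mu$ are $\nu_j$ and $\nu'_j$.
\end{lemma}

\begin{lemma}\label{lem:shuffle}
Let $\mu$ be a weighting of a connected set $\cS$ of necklaces, and let $\varepsilon>0$. There are $q=p^f$ and $2n$ distinct parameters in $R_q$ such that all the $K_i$ lie in $\cS$, and each $K\in\cS$ equals $K_i$ for exactly $\mu(K)f$ values of $i\in\bZ/f\bZ$. Moreover, the parameters have representatives in $(0,\varepsilon)$ with $\sum a_j\neq\sum b_j$.
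\end{lemma}

\begin{lemma}\label{lem:monodromy}
There is $\varepsilon>0$, depending only on $n$, with the following property. Suppose that the parameters are distinct and have representatives in $(0,\varepsilon)$ with $\sum a_j\neq\sum b_j$. Then the order of $\gamma$ is greater than two, and the geometric monodromy group of $\cH$ contains $\SL_n$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:real}]
Apply Lemma \ref{lem:shuffle} to the pair $(\cS,\mu)$ of Lemma \ref{lem:necklaces} and the number $\varepsilon$ of Lemma \ref{lem:monodromy}. Averaging the heights in $K_i$ over $i$ gives $z(a_j)=\nu_j+c$ and $z(b_j)=\nu'_j+c$, with the same constant $c$. For every $i$, we have $Z_i(p^ia_1)\leq\dots\leq Z_i(p^ia_n)$. So the generic slopes are $\nu+c$ by Corollary \ref{cor:pin}. Lemma \ref{lem:monodromy} gives the other assertions.
\end{proof}

\subsection{Proof: Shuffling the parameters.}

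\begin{proof}[Proof of Lemma \ref{lem:necklaces}]
We first write $\nu$ and $\nu'$ as averages. Put $\delta_j=\nu_{j+1}-\nu_j\in[0,1]$. Let $E$ be the set of $e\in\{0,1\}^{n-1}$ such that $e_j=\delta_j$ whenever $\delta_j\in\{0,1\}$. Let $\mu_1$ be the weighting of $E$ for which the $e_j$ are independent and $e_j$ has mean $\delta_j$. Let $y(e)\in\bQ^n$ be the vector with sum zero and successive differences $e_1,\dots,e_{n-1}$. Then
\begin{equation}\label{eq:avg1}
 \nu=\sum_{e\in E}\mu_1(e)\,y(e).
\end{equation}

Let $s_j$ be the transposition $(j,j+1)$. Let $G$ be the group generated by those $s_j$ for which $\nu_1+\dots+\nu_j<\nu'_1+\dots+\nu'_j$. We claim that there is a weighting $\mu_2$ of $G$ with
\begin{equation}\label{eq:avg2}
 \nu'_j=\sum_{\sigma\in G}\mu_2(\sigma)\,\nu_{\sigma(j)}\qquad(1\leq j\leq n).
\end{equation}
The group $G$ is the product of the symmetric groups of certain blocks of consecutive indices. On each block, $\nu$ and $\nu'$ have the same sum, and the inequalities between their proper partial sums are strict. So it suffices to treat one block. Let $\bar\nu$ be the constant vector on the block with the same sum. For small rational $\kappa>0$, the vector $\nu''=(\nu'-\kappa\bar\nu)/(1-\kappa)$ is non-decreasing and satisfies $\nu\preceq\nu''$. By Rado's theorem \cite{Ra}, it is a convex combination of permutations of $\nu$, and the coefficients can be taken rational. The vector $\bar\nu$ is the uniform average of all these permutations. Hence $\nu'=(1-\kappa)\nu''+\kappa\bar\nu$ proves the claim.

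For $e\in E$, define patterns of unlabelled letters by
\[
 Y_1=\sa\,\sbb,\qquad Y_{j+1}=\begin{cases}Y_j\,\sa\,\sbb&\text{if }e_j=0,\\ \sa\,Y_j\,\sbb&\text{if }e_j=1.\end{cases}
\]
We call the two positions added in $Y_j$ the $j$-th $\sa$-slot and the $j$-th $\sbb$-slot. By induction, they have the same height, and $Y_j$ starts and ends one unit above this height. So in $Y_n$ both have height $y(e)_j$.

Let $G_0$ be the group generated by those $s_j$ for which $\delta_j=0$. It fixes every $y(e)$. For $\sigma\in G$ and $\rho\in G_0$, let $K(e,\sigma,\rho)$ be the necklace obtained from $Y_n$ by putting $\sa_j$ in the $\rho(j)$-th $\sa$-slot and $\sbb_j$ in the $\sigma(j)$-th $\sbb$-slot.

Say that a necklace has \emph{type} $(e,\sigma)\in E\times G$ if, for all $j$, the height of $\sa_j$ is $y(e)_j$ and the height of $\sbb_j$ is $y(e)_{\sigma(j)}$. A necklace may have several types, or none. The necklace $K(e,\sigma,\rho)$ has type $(e,\sigma)$. Fix $e^0\in E$, and let $\cS$ be the connected component of $K(e^0,1,1)$ in the set of necklaces that have a type.

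We claim that every type occurs in $\cS$. Suppose that $K(e,\sigma,\rho)\in\cS$. Changing $e_j$ displaces only the letter in the $(j+1)$-th $\sa$-slot, so it is a move. Hence $K(e',\sigma,\rho)\in\cS$ for all $e'\in E$. Now let $s_j$ be one of the generators of $G$.

If $\delta_j>0$, we may assume that $e_j=1$. The $j$-th and $(j+1)$-th $\sbb$-slots are then adjacent. Exchanging their letters is a move, so $K(e,s_j\sigma,\rho)\in\cS$.

If $\delta_j=0$, the necklace contains a segment $\sa\,Y\,\sbb\,\sa'\,\sbb'$. Here $\sa,\sbb$ are the letters in the $j$-th slots, $\sa',\sbb'$ are the letters in the $(j+1)$-th slots, and $Y$ is either empty or $Y_{j-1}$. Consider the moves
\[
 \sa\,Y\,\sbb\,\sa'\,\sbb'\ \longrightarrow\ \sa'\,\sbb'\,\sa\,Y\,\sbb\ \longrightarrow\ \sa'\,Y\,\sbb'\,\sa\,\sbb.
\]
The blocks moved are $\sa'\sbb'$ and $Y$. Each has as many steps up as down, and each is inserted at the level from which it was removed. So no height changes, and $K(e,s_j\sigma,s_j\rho)\in\cS$. This proves the claim.

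Finally, divide the mass $\mu_1(e)\mu_2(\sigma)$ equally among the members of $\cS$ of type $(e,\sigma)$, and sum over all types. This defines a weighting $\mu$ of $\cS$. Each $y(e)$ is non-decreasing, and the mean heights are $\nu_j$ and $\nu'_j$ by (\ref{eq:avg1}) and (\ref{eq:avg2}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shuffle}]
Given a word, assign a digit $0$ or $1$ to each letter. List first the letters with digit $0$ and then those with digit $1$, keeping the order within each class. We call this operation an \emph{unshuffle}. We need three kinds of unshuffles.
\begin{itemize}
\item A \emph{rest} gives the digit $0$ to all letters. It does not change the word.
\item A \emph{rotation} gives the digit $1$ to the first letter only. It does not change the necklace, and rotations lead to every word of that necklace.
\item To perform a move, start from the word obtained by cutting the necklace at the place where the block is to be inserted. Give the digit $1$ exactly to the letters of the block.
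\end{itemize}

Choose a closed sequence of moves in $\cS$ that visits every member. By the above, it can be followed by a sequence of unshuffles that begins and ends at the same word. Choose $k$ with $p^k>\max(n,1/\varepsilon)$. Continue the sequence by $2n-1$ rotations, $k$ rests, one rotation and $k$ rests, in this order. This brings us back to the initial word again.

Let $f$ be a large multiple of the denominators of $\mu$. By inserting rests into the first part of the sequence, we can make each $K\in\cS$ occur exactly $\mu(K)f$ times in one period. Number the words backwards as $W_f,W_{f-1},\dots,W_0=W_f$. Let $d_i(\mathsf x)$ be the digit of the letter $\mathsf x$ in the unshuffle that turns $W_{i+1}$ into $W_i$. Extend the indices periodically, and put
\[
 x_i(\mathsf x)=\sum_{r\geq0}d_{i+r}(\mathsf x)\,p^{-r-1}.
\]
During the last $2n$ rotations, each letter is at some time the only one with digit $1$. Each letter also receives the digit $0$. Therefore
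\[
 0<x_i(\mathsf x)<1,\qquad(p^f-1)\,x_i(\mathsf x)\in\bZ,\qquad x_{i+1}(\mathsf x)=\{p\,x_i(\mathsf x)\}.
\]

We claim that the numbers $x_i(\mathsf x)$ are ordered as the letters of $W_i$. Given two letters $\mathsf x$ and $\mathsf x'$, let $r\geq0$ be minimal with $d_{i+r}(\mathsf x)\neq d_{i+r}(\mathsf x')$. Say $d_{i+r}(\mathsf x)=0$. Then $\mathsf x$ precedes $\mathsf x'$ in $W_{i+r}$. It also does so in $W_i$, because an unshuffle keeps the order of letters with equal digits. On the other hand, $x_{i+r}(\mathsf x)<1/p<x_{i+r}(\mathsf x')$, and so $x_i(\mathsf x)<x_i(\mathsf x')$. This proves the claim.

Hence the parameters $a_j=x_0(\sa_j)$ and $b_j=x_0(\sbb_j)$ are distinct, and $K_i$ is the necklace of $W_i$. The digits $d_0,\dots,d_{2k}$ are all zero, except that $d_k$ is $1$ for exactly one letter. So the parameters are less than $p^{-k}<\varepsilon$. Moreover, $\sum a_j-\sum b_j$ differs from $\pm p^{-k-1}$ by less than $np^{-2k-1}$, and thus is not zero.
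\end{proof}

\subsection{Proof: Monodromy.}

\begin{proof}[Proof of Lemma \ref{lem:monodromy}]
By Jordan's theorem, there is an integer $M$ such that every finite subgroup of $\GL_n(\bC)$ has an abelian normal subgroup of index at most $M$. Put $\varepsilon=1/(2nM)$. Then $0<|\sum a_j-\sum b_j|<1/2$, so the order of $\gamma$ is greater than two.

Identify $\overline{\bQ}_\ell$ with $\bC$, and let $\mathbf e\colon\bR/\bZ\to\bC^\times$ be the standard character. Let $\cG\subset\GL(V)$ be the geometric monodromy group. As $\cH$ is tame, $\cG$ is the Zariski closure of the group generated by suitable local monodromy groups at $0$ and $\infty$ \cite[XIII, 2.12]{SGA1}. These two groups are finite and cyclic. They have generators $g_0$ and $g_\infty$ with eigenvalues $\mathbf e(a_j)$ and $\mathbf e(b_j)$ respectively. In particular, the identity component $\cG^0$ lies in $\SL(V)$.

The group $\cG$ is primitive. Indeed, suppose that it permutes the summands of a non-trivial direct sum decomposition of $V$. An element that permutes $r\geq2$ summands cyclically has two eigenvalues with ratio $\mathbf e(1/r)$. As $r\leq n$, neither $g_0$ nor $g_\infty$ does so. They therefore preserve every summand, which contradicts irreducibility.

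By Clifford theory, it follows that $V=V_1\otimes V_2$, where $\cG^0$ acts irreducibly on $V_1$ and trivially on $V_2$, and every element of $\cG$ has the form $g'\otimes g''$. The local monodromy $g_1$ at $1$ has exactly one eigenvalue different from $1$, counted with multiplicity. This is impossible for $g'\otimes g''$ if both $V_1$ and $V_2$ have dimension at least two.

If $\dim V_1=1$, then $\cG$ is finite. Its abelian normal subgroups are scalar by primitivity. So $g_0^r$ is scalar for some $1\leq r\leq M$, which contradicts $0<r|a_1-a_2|<1$. Hence $V=V_1$, and the Lie algebra of $\cG^0$ is semisimple and acts irreducibly. It is normalized by the pseudo-reflection $g_1$, whose determinant is not $\pm1$. By \cite[Theorem 1.5]{Ka1}, such a Lie algebra is $\mathfrak{sl}(V)$.
\end{proof}

This completes the proofs of Proposition \ref{prop:real} and Theorem \ref{thm:main}.

\subsection{Proof: The zeta function.}

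\begin{proof}[Proof of Corollary \ref{cor:zeta}]
The calculation is of the kind made in \cite{Mi}. Take the parameters of Proposition \ref{prop:real} and put $N=q-1$. Let $c_1,\dots,c_N$ be the list formed by $a_1,\dots,a_n$ and the $N-n$ elements of $R_q\setminus\{b_1,\dots,b_n\}$. Its sum $c_0=\gamma+(N-1)/2$ is not zero in $R_q$, because $2\gamma\neq0$.

The group $\Gamma=\{\zeta\in\mu_N^N:\prod\zeta_i=1\}$ acts on $X_\lambda$ through the coordinates $T_1,\dots,T_N$. Let $\lambda\in\bF_Q^\times$ with $\lambda^N\neq N^N$. On the open subset $X_\lambda^\circ$ where no coordinate vanishes, put $T_0=1$, $y_i=T_i^N$ and $y'=T_1\cdots T_N$. This makes $X_\lambda^\circ$ a $\Gamma$-torsor over the subvariety of $\Gm^{N+1}$ given by
\[
 1+y_1+\dots+y_N=\lambda y',\qquad y'^N=y_1\cdots y_N.
\]
Let $S_Q(\lambda)$ be the sum of $\prod_i\chi_{-c_i}(y_i)$ over the $\bF_Q$-points of this subvariety. It is the alternating trace of Frobenius on the $\xi$-part of $H^*_c(X_\lambda^\circ)$, for the character $\xi$ of $\Gamma$ determined by the $c_i$.

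Since $c_0\neq0$, the character $\xi$ is non-trivial on the scalars in $\Gamma$. These act trivially on the divisor $T_0=0$, which therefore has no $\xi$-part. The rest of $X_\lambda\setminus X_\lambda^\circ$ does not depend on $\lambda$. By the weak Lefschetz theorem, the $\xi$-part of $H^*(X_\lambda)$ lies in degree $N-1$. It forms a lisse sheaf $\mathcal V$ on the set $\lambda^N\neq N^N$. For $\lambda\neq0$, its trace is thus $(-1)^{N-1}S_Q(\lambda)$ plus a number depending only on $Q$.

Detect the first equation by additive characters and the second by multiplicative characters. The trivial additive character contributes nothing, because $c_0\neq0$. We obtain
\[
 S_Q(\lambda)=\frac{(-1)^Ng_Q(c_0)}{Q(Q-1)}\sum_{x\in R_Q}\chi_{Nx}(-\lambda)\,g_Q(-Nx)\prod_{i=1}^Ng_Q(x-c_i).
\]
We now use the Davenport--Hasse product formula and the reflection formula:
\begin{align*}
 g_Q(-Nx)&=\chi_{-Nx}(N)\prod_{b\in R_q}\frac{g_Q(b-x)}{g_Q(b)},\\
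 g_Q(x-b)\,g_Q(b-x)&=\chi_{x-b}(-1)\,Q\qquad(x\neq b).
\end{align*}
Put $t=(N/\lambda)^N$. For $x\notin R_q$, these formulas turn the summand into $w_Q(x,t)$ times a factor independent of $x$ and $\lambda$. For $x\in R_q$, both the summand and $w_Q(x,t)$ are independent of $\lambda$. Hence the trace of $\mathcal V$ is $C_QF_Q(t)$ plus a number depending only on $Q$, where
\[
 C_Q=Q^{N-n-1}g_Q(c_0)\prod_{i=n+1}^N\chi_{c_i}(-1)\prod_{b\in R_q}g_Q(b)^{-1}.
\]
By (\ref{eq:stick}), $C_{q^r}=C_q^r$. So $C_QF_Q(t)$ is the trace function of a constant twist $\mathcal F$ of the pull-back of $\cH$.

Let $k$ be a finite extension of $\bF_q$ that contains some $\lambda_0\neq0$ with $\lambda_0^N\neq N^N$. Over $k$, the virtual sheaf $\mathcal V-\mathcal F$ has the same trace function as the geometrically constant virtual sheaf defined by its stalk at $\lambda_0$. By Chebotarev's theorem, the two are equal. The sheaf $\mathcal F$ is geometrically irreducible of rank $n\geq2$, because its monodromy group contains $\SL_n$. It is therefore a constituent of $\mathcal V$. As $\mathcal V$ is lisse at $\lambda=0$, the same holds for the lisse extension of $\mathcal F$ to that point. Propositions \ref{prop:real} and \ref{prop:cusp}, with $u=N/\lambda$, now give the stated slopes.
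\end{proof}

\end{document}
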